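\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[The lattice effect on Galton-Watson trees]{The lattice effect for biased random walks on Galton-Watson trees with leaves}
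\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\beta$-biased random walk on a Galton-Watson tree with leaves when its speed is zero. Ben Arous, Fribergh, Gantert and Hammond showed that the hitting time $\Delta_n$ of level $n$ has order $n^{1/\gamma}$ and that $\Delta_n/n^{1/\gamma}$ has no limit law for large $\beta$. They conjectured that it never has one. We disprove this: for every integer $\beta\geq2$ there is an offspring law, with exponential moments, for which $\Delta_n/n^{1/\gamma}$ converges to a stable law. On the other hand, we prove the conjecture for every non-integer bias under a third moment assumption, and for every bias if the offspring law is bounded, Poisson or geometric. The proofs use the regularity of the law of the escape probability and the analytic continuation of the Laplace transform of the weight of a trap.
\end{abstract}

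\maketitle

\section{Introduction and statement of the results}

Let $Z$ be an offspring variable with generating function $\ff(z)=\sum_{k\ge0}p_kz^k$, such that $p_0>0$, $E[Z]>1$ and $E[Z^2]<\infty$. Let $q\in(0,1)$ be the extinction probability. On the Galton-Watson tree conditioned to survive, the $\beta$-biased walk $(X_n)$ starts at the root and moves to a neighbour of its position, each child having weight $\beta$ and the parent weight $1$. We write $P^\omega$ for its law given the tree $\omega$, and $\PR$ for the averaged law.

Lyons, Pemantle and Peres \cite{LPP} proved that for $\beta>1$ the speed vanishes exactly when $\beta\geq\beta_c=1/\ff'(q)$. Throughout the paper $\beta>\beta_c$, and
\[
\gamma=\frac{\ln\beta_c}{\ln\beta}\in(0,1),\qquad \Delta_n=\inf\{i\ge0:|X_i|=n\}.
\]
Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} proved that $\Delta_n/n^{1/\gamma}$ is tight and converges in law along geometric subsequences. They also proved that the whole sequence does not converge once $\beta$ exceeds a threshold depending on $\ff$, and they conjectured \cite[Remark 1.1]{BFGH} that the same holds for all $\beta>\beta_c$. Our first result shows that the conjecture is false.

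\begin{theorem}\label{example}
For every integer $\beta\geq2$ there is an offspring law with $p_0>0$, some finite exponential moment and $\beta_c=\sqrt\beta$, such that $\Delta_n/n^{2}$ converges in distribution to a positive stable law of index $\gamma=1/2$.
\end{theorem}

Our second result shows that such examples are exceptional. Let $\QQ$ be the law of the tree conditioned on extinction, let $Z_j$ be its generation sizes, and define its \emph{weight}
\[
V=\sum_{j\geq0}\beta^jZ_j .
\]
We use the condition
\begin{equation}\label{moment}
E[Z^r]<\infty\quad\text{for some }r>3\gamma .
\end{equation}
It is automatic if $\gamma<2/3$, and it holds for all $\beta>\beta_c$ if $E[Z^3]<\infty$.

\begin{theorem}\label{main}
Assume \eqref{moment}. Then $\Delta_n/n^{1/\gamma}$ converges in distribution if and only if $\QQ[V>x]\sim cx^{-\gamma}$ as $x\to\infty$, for some $c>0$. Convergence implies each of the following:
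\begin{itemize}
\item[(i)] $\beta$ is an integer,
\item[(ii)] $\gamma$ is rational,
\item[(iii)] $Z$ is unbounded,
\item[(iv)] $\ff'$ has a zero in the complex disc $\{|z|\leq q\}$.
\end{itemize}
\end{theorem}

Thus, among offspring laws with a third moment, \emph{the biases at which a limit law can exist are exactly the integers $\beta\geq2$}. By (iii) and (iv), the conjecture holds for all $\beta>\beta_c$ for bounded offspring laws, which include percolation on regular trees, and for Poisson and geometric laws. By (i) and the result of \cite{BFGH} for large $\beta$, any given law with a third moment has at most finitely many exceptional biases.

\begin{remark}
Condition \eqref{moment} is used only in Section \ref{backbone}. We do not know whether a second moment suffices when $\gamma\geq2/3$.
\end{remark}

Let us indicate why integers are special. If $\beta$ is an integer, then $\ell(x)=E_\QQ[x^V]$ is a power series, and it solves
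\begin{equation}\label{mahler}
\ell(x)=x\,\hh(\ell(x^\beta)),\qquad\text{where }\hh(z)=\ff(qz)/q .
\end{equation}
This equation normally carries the singularity of $\ell$ at $1$ to all roots of unity of order $\beta^n$. These singularities accumulate at $1$ and produce oscillations in the tail of $V$. However, a square-root singularity disappears when it is squared. If $\hh$ has critical points in the right places, the propagation can stop after one step.

We now describe related work; see \cite{BF} for a survey. Bowditch \cite{Bow} extended the subsequential limit theorem of \cite{BFGH} to offspring laws in stable domains of attraction. With random biases satisfying a non-lattice condition there is a stable limit, by Ben Arous and Hammond \cite{BH} and Hammond \cite{Ham}. Gantert and Klenke \cite{GK} used Mellin transforms to compute the oscillations for a trap which is a segment of geometric length, and in that model they are always present. For arithmetic perpetuities, Kevei \cite{Kev} showed that the periodic factor in the tail is constant for a suitable continuous law of the additive term. Here that term equals $1$, so the mechanism is different. Whether such periodic factors are constant is also a classical question for branching processes \cite{BB}. Finally, solutions of \emph{linear} equations of the type \eqref{mahler} are rational or have a natural boundary, by a theorem of Rand\'e (see \cite{BCR}).

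Section \ref{decomp} recalls what we need from \cite{BFGH} and gives a criterion for convergence. Section \ref{construction} constructs the examples. Section \ref{sketch} outlines the proof of Theorem \ref{main}. Sections \ref{visits}--\ref{backbone} deal with the backbone and Sections \ref{generic}--\ref{integers} with the traps. The two theorems are deduced in Section \ref{limit}.

The letters $c$ and $C$ stand for positive constants which may depend on $\ff$ and $\beta$ and may differ between occurrences. We write $\Psi_*\rho$ for the image of a measure $\rho$ under a map $\Psi$, we put $0^s=0$, and we set
\[
a=\ff'(q)=\beta^{-\gamma},\qquad p=1-\beta^{-1},\qquad \tau=\frac{2\pi}{\ln\beta},\qquad \gamma_k=\gamma+ik\tau .
\]

\section{Decomposing the tree and the limit laws}\label{decomp}

We use the Harris decomposition, as in \cite[Section 2]{BFGH}. The vertices with infinitely many descendants form the \emph{backbone}. It is a Galton-Watson tree with generating function
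\[
\sum_{k\geq1}g_ks^k=\frac{\ff(q+(1-q)s)-q}{1-q},\qquad g_1=a,\quad g_2>0 .
\]
The other children of backbone vertices are \emph{buds}. The numbers of buds and of backbone children of a backbone vertex have joint generating function $(\ff(qs+(1-q)t)-\ff(qs))/(1-q)$. Hence, for $k\geq1$,
\begin{equation}\label{buds}
E[\text{number of buds};\ k\text{ backbone children}]=\frac q{1-q}(k+1)g_{k+1}.
\end{equation}

Each bud is the root of an independent \emph{trap} $\TT$ of law $\QQ$. This is a Galton-Watson tree with generating function $\hh(z)=\sum q_kz^k$. The function $\hh$ is holomorphic in $\{|z|<1/q\}$, with $q_0>0$ and $\hh'(1)=a$. The size $|\TT|$ has an exponential moment, and the height $H$ satisfies $\QQ[H=n]\sim\alpha a^n$ with $\alpha>0$. Note that $E_\QQ[V]=\sum_j(a\beta)^j=\infty$.

The construction of Geiger and Kersting, recalled in \cite[Section 3]{BFGH}, gives trees $\TT_n$ of law $\QQ[\,\cdot\mid H=n]$ such that $\TT_n$ descends from a child of the root of $\TT_{n+1}$. So $\beta^{-n}V(\TT_n)$ increases to a limit $S$. The variable $2S$ is called $S_\infty$ in \cite{BFGH}, and $E[S]<\infty$ by \cite[Proposition 3.1]{BFGH}.

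Let $W_\infty$ be the limit in law of the number of entrances into the first big trap met by the walk \cite[Proposition 6.1]{BFGH}. It has an exponential tail, and we return to its definition in Section \ref{visits}. Put
\[
\EE=\sum_{i=1}^{\mathrm{Bin}(W_\infty,p)}\mathbf e_i,\qquad \mathcal Z=\frac{2S\EE}{p},
\]
where the $\mathbf e_i$ are standard exponential variables and all the ingredients are independent.

\begin{theorem}[\cite{BFGH}]\label{known}
There is $c_0>0$ such that for all $\lambda>0$ and $w\geq0$,
\[
\lim_{k\to\infty}\ES\bigl[\exp(-w\beta^{-k}\Delta_{\lfloor\lambda a^{-k}\rfloor})\bigr]=e^{-\lambda\Upsilon(w)},\qquad
\Upsilon(w)=c_0\sum_{n\in\Z}a^nE\bigl[1-e^{-w\beta^n\mathcal Z}\bigr].
\]
\end{theorem}

This restates Theorems 1.3 and 1.4 of \cite{BFGH}, in the normalization of their Section 11.1. The constant $d_\lambda$ of that paper cancels the compensation term of the L\'evy representation, by its Section 10.2.

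For $Y\geq0$ with $E[Y^\gamma]<\infty$, let $\nu_Y=\sum_{n\in\Z}a^nP[\beta^nY\in\cdot\,]$, a measure on $(0,\infty)$. The measure $y^\gamma\nu_Y(dy)$ is invariant under $y\mapsto\beta y$, and $\int_{[1,\beta)}y^{\gamma_k}\nu_Y(dy)=E[Y^{\gamma_k}]$. Expanding in a Fourier series in $\ln y$, we get
\begin{equation}\label{fourier}
\nu_Y(dy)=\frac1{\ln\beta}\sum_{k\in\Z}E[Y^{\gamma_k}]\,y^{-1-\gamma_k}dy
\end{equation}
as distributions on $(0,\infty)$.

\begin{proposition}\label{criterion}
The sequence $\Delta_n/n^{1/\gamma}$ converges in law if and only if
\[
E[S^{\gamma_k}]\,E[\EE^{\gamma_k}]=0\qquad\text{for all }k\neq0 .
\]
The limit is then a positive stable law of index $\gamma$.
\end{proposition}

\begin{proof}
Along $n=\lfloor\lambda a^{-k}\rfloor$, the limit has Laplace exponent $\lambda\Upsilon(\lambda^{-1/\gamma}w)$. This is independent of $\lambda$ exactly when $\Upsilon(w)=cw^\gamma$, that is, when $\nu_{\mathcal Z}$ is a multiple of $y^{-1-\gamma}dy$. By \eqref{fourier}, this is the stated condition.

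Suppose that it holds. Every sequence of integers tending to infinity has a subsequence $\lambda_ja^{-k_j}$ with $\lambda_j\to\lambda\in[1,1/a]$. Since $\Delta_n$ increases with $n$, comparison with the parameters $\lambda\pm\delta$ gives the same limit along this subsequence.
\end{proof}

From now on $\nu=\nu_S$, and $L(w)=E_\QQ[e^{-wV}]$ for $\Re w\ge0$.

\begin{lemma}\label{tail}
Locally uniformly in $\Re w\geq0$,
\begin{equation}\label{Flimit}
\lim_{l\to\infty}a^{-l}\bigl(1-L(\beta^{-l}w)\bigr)=\alpha\int(1-e^{-wy})\,\nu(dy).
\end{equation}
Moreover, the following are equivalent: $E[S^{\gamma_k}]=0$ for all $k\neq0$; $1-L(w)\sim cw^\gamma$ as $w\downarrow0$, for some $c>0$; $\QQ[V>x]\sim c'x^{-\gamma}$ for some $c'>0$.
\end{lemma}

\begin{proof}
The event $\{H=l+n\}$ contributes to the left side of \eqref{Flimit} a term which tends to $\alpha a^nE[1-e^{-w\beta^nS}]$. This term is bounded by $Ca^n\min(1,|w|\beta^n)$, which is summable over $n\in\Z$. This gives \eqref{Flimit}. The equivalences follow from \eqref{fourier}, \eqref{Flimit} and Karamata's Tauberian theorem.
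\end{proof}

\section{Constructing a trap without oscillations}\label{construction}

\begin{proposition}\label{goodtrap}
Let $\beta=b\geq2$ be an integer. There is a probability generating function $\hh$ with positive coefficients and radius of convergence $x_*\in(1,\infty)$, such that $\hh(x_*-)=\infty$, $\hh'(1)=b^{-1/2}$ and $1-L(w)\sim c\sqrt w$ as $w\downarrow0$.
\end{proposition}

\begin{proof}
We choose the solution $\ell$ of \eqref{mahler} first, and then recover $\hh$ from it. Let $\delta>0$ be small and $\varrho=1-\delta$. In this proof, constants depend only on $b$ and powers are principal. Set
\[
R(t)=\frac{1-\varrho t}{1+\delta-t},\qquad J(t)=\frac t{R(t)}=1-\frac{(1-t)^2}{1-\varrho t}.
\]
In the coordinate $\zeta=(1-\varrho t)/\delta$,
\begin{equation}\label{jouk}
R=\frac{\varrho\zeta}{\zeta-\delta},\qquad J=1-\frac{\delta}{\varrho^2}\bigl(\zeta+\zeta^{-1}-2\bigr).
\end{equation}
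The disc $\mathbb D=\{t:|\zeta|<1\}$ has radius $\delta/\varrho$, has $1$ on its boundary, and contains $[1+\delta,1/\varrho]=R^{-1}([-\infty,0])$. Put $y_1=1+4\delta/\varrho^2$. Then $J$ maps both the exterior and the interior of $\mathbb D$ conformally onto the sphere slit along $[1,y_1]$. Call the two inverses $u_+$ and $u_-$ respectively. Each continues the other across the slit, and $u_+(0)=0$.

\emph{Step 1: definition of $\hh$.} Below, $\eta$ ranges over the $b$-th roots of unity. Define
\begin{gather*}
I=\{x>0:x^b\in[1+\delta,1/\varrho]\},\qquad I'=\{x>0:J(x^b)\in[y_1,y_1^b]\},\\
\mathcal D=\{z:|\arg z|<\pi/b,\ z^b\in\mathbb D\},\qquad A(z)=zR(z^b)^{-1/b}.
\end{gather*}
The segments $I$ and $I'$ are disjoint, and the smallest point of their union is $x_*=(1+\delta)^{1/b}$. The function $A$ is holomorphic outside $\bigcup_\eta\eta I$. It satisfies $A(z)^b=J(z^b)$ and $A(\eta z)=\eta A(z)$. Since $|\arg (A(z)/z)|<\pi/b$, we have $A(z)\in[1,y_1]$ if and only if $|\arg z|<\pi/b$ and $J(z^b)\in[1,y_1^b]$. By \eqref{jouk}, this means $z\in\partial\mathcal D\cup I'$.

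Let $u=u_+\circ A$ outside $\overline{\mathcal D}$ and $u=u_-\circ A$ in $\mathcal D$. At the non-real points of $\partial\mathcal D$, the map $A$ is conformal and sends the two sides of $\partial\mathcal D$ to the two sides of the slit. So the two definitions continue each other. The singularity at $z=1$ is removable, with $u(1)=1$. Thus $u$ is holomorphic in
\[
\mathcal O=\C\setminus\Bigl(I'\cup\bigcup_\eta\eta I\Bigr).
\]
If $R(u(z))\in[-\infty,0]$, then $z\in\mathcal D$ and $A(z)=J(u(z))\in[-\infty,0]$. This is impossible, because on $\mathcal D\setminus I$ the function $A$ is finite and non-zero with $|\arg A|\leq\pi/b+O(\delta)<\pi$. Hence
\[
\hh(z)=R(u(z))^{1/b}
\]
is holomorphic in $\mathcal O$. We have $\hh(0)>0$ and $\hh(1)=1$, and $\hh$ is bounded outside any neighbourhood of $x_*$.

\emph{Step 2: the coefficients are positive.} We examine the boundary values of $\hh$ on the slits.

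For $z$ slightly above $I'$, the points $u(z)$ and $z^b$ lie on the same side of $\partial\mathbb D$. Their images $A(z)$ and $A(z)^b$ under $J$ lie in the same half-plane. So $\Im u(z)\geq0$. As $R$ preserves the upper half-plane, $\Im\hh(x+i0)\geq0$ on $I'$.

For $x$ in the interior of $I$, we have $A(x+i0)=A_xe^{-i\pi/b}$ with $A_x>0$. There $R(u)=u/A$ and $u=1+O(\delta)$. Therefore
\[
\hh(x+i0)=A_x^{-1/b}e^{i\pi/b^2}(1+O(\delta)),\qquad \Im\hh(x+i0)\geq cA_x^{-1/b}.
\]
The same identity shows that $|\hh(z)|$ is of order $|z-x_*|^{-1/b^2}$ near $x_*$, for fixed $\delta$. This is unbounded and integrable.

At $\eta x$, with $x\in I$ and $\eta\neq1$, the boundary values of $A$ are $y=\eta A_xe^{\pm i\pi/b}$. They make an angle of at least $\pi/b$ with the positive axis, so $|1-y|\geq c(1+A_x)$. By \eqref{jouk}, the point $u_+(y)$ has $|\zeta|\geq c(1+A_x)/\delta$, and so $R(u_+(y))=\varrho+O(\delta^2/(1+A_x))$. Hence the jump of $\hh$ at $\eta x$ has modulus at most $C\delta^2A_x^{-1/b}$.

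Now deform the contour in Cauchy's formula onto the slits. For $n\geq1$ and $\delta$ small, the $n$-th coefficient of $\hh$ satisfies
\[
q_n\geq\frac1\pi\int_I(c-C\delta^2)A_x^{-1/b}x^{-n-1}dx>0 .
\]
So $\hh$ is a probability generating function, with radius of convergence $x_*$ and $\hh(x_*-)=\infty$.

\emph{Step 3: the weight.} The function $\ell(x)=xR(u_+(x^b))^{1/b}$ is holomorphic in the unit disc. It satisfies $\ell(x)^b=u_+(x^b)$, and hence $A(\ell(x))=x$. Consequently
\[
x\,\hh(\ell(x^b))=xR(u_+(x^b))^{1/b}=\ell(x).
\]
Equation \eqref{mahler} determines the coefficients of its solution recursively, so $\ell$ is the generating function of $V$. As $y\uparrow1$ we have $1-u_+(y)\sim\sqrt{\delta(1-y)}$, and $R'(1)=1$. Thus $1-\ell(x)\sim\sqrt{\delta(1-x)/b}$ as $x\uparrow1$. Inserting this in \eqref{mahler} gives $\hh'(1)=b^{-1/2}$.
\end{proof}

\section{Sketch of the proof of Theorem \ref{main}}\label{sketch}

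In Proposition \ref{criterion} the oscillations could be removed by the traps, through $S$, or by the backbone, through $\EE$, or by each at different frequencies.

We first treat the backbone. The Mellin transform of $\EE$ is an oscillatory integral against the law of an effective conductance. The strongest singularity of this law comes from backbones which look like a line around the trap. This singularity dominates at high frequencies, so $E[\EE^{\gamma+it}]\neq0$ on intervals $[\beta^nt_0,\lambda\beta^nt_0]$ with $\lambda>1$. Convergence therefore forces long gaps in the sequence $E[S^{\gamma_k}]$.

We then look at $L$ near a large imaginary point $i\xi$. Its local behaviour is governed by the phases $e^{-i\xi\beta^j}$, which equidistribute in a compact group. The position of the gaps, seen from $i\xi$, depends only on $\ln\xi$. So we can move the gaps without changing the distribution of the phases. This shows that, for almost all phases, the twisted Laplace transform continues across the imaginary axis. Since $L$ itself is singular at $0$, this turns out to be possible only if $\beta$ is an integer.

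\section{The law of the number of visits to a big trap}\label{visits}

Let $\phi(y)=y/(1+y)$, and let $x$ be a backbone vertex other than the root. Let $\CC_x$ be the probability that the walk started at $x$ never visits the parent of $x$. Let $U_x$ be the probability that the walk started at the parent never visits $x$, and put $U=0$ at the root. If $x_1,\dots,x_k$ are the backbone children of $x$, the Markov property gives
\begin{equation}\label{recursion}
\CC_x=\phi\Bigl(\beta\sum_{i}\CC_{x_i}\Bigr),\qquad U_{x_j}=\phi\Bigl(\sum_{i\neq j}\CC_{x_i}+\frac{U_x}\beta\Bigr).
\end{equation}
Let $\mu$ be the law of $\CC_x$. It is supported in $[p,1]$, and it is not a point mass because $g_1,g_2>0$. For a measure $\pi$ on $[0,1]$, write $\tilde\pi$ for its image under $u\mapsto u/\beta$.

\begin{proposition}\label{mellin}
There is a finite non-zero measure $\pi$ on $[0,1]$ such that
\begin{equation}\label{pieq}
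\pi=\sum_{k\geq0}(k+1)g_{k+1}\,\phi_*\Bigl(\frac{(\mu^{*k}*\tilde\pi)(dy)}{1+y}\Bigr),
\end{equation}
and such that, for $\Re s=\gamma$, we have $E[\EE^s]=c\,\Gamma(1+s)B(s)$ with
\begin{equation}\label{Bdef}
B(s)=\sum_{k\geq1}(k+1)g_{k+1}\int\frac{(1+p/y)^s}{p+y}\,(\mu^{*k}*\tilde\pi)(dy).
\end{equation}
\end{proposition}

\begin{proof}
For a bud $v$, let $W(v)$ be the number of steps from its parent to $v$. List the buds $v_1,v_2,\dots$ in the order in which their parents are first visited. By \cite[Section 2]{BFGH}, the tree and the walk split at super-regeneration times into blocks which are i.i.d.\ after the first one. The blocks occupy consecutive ranges of levels. Their heights, and the numbers of listed buds in them, have finite means.

Fix $j\geq1$. By the law of large numbers, the indices $i$ with $W(v_i)=j$ have a deterministic limiting frequency $w_j$. For the same reason,
\begin{equation}\label{lln}
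n^{-1}\,\#\{v:|v|\leq n,\ W(v)=j\}\longrightarrow cw_j\quad\text{a.s.},
\end{equation}
with $c$ independent of $j$. This convergence also holds in $L^1$, since the count is at most the number of listed buds in the first $n+1$ blocks.

In \cite{BFGH}, $W_\infty$ is the limit in law of $W(v_G)$, where $v_G$ is the first bud whose trap is higher than a threshold tending to infinity. The limit is taken conditionally on the event that $0$ is a super-regeneration time, which has positive probability and does not involve the traps. The index $G$ is independent of $(W(v_i))_i$ and geometric with a parameter tending to $0$. Abel's theorem now gives $P[W_\infty=j]=w_j$.

Define measures $\pi^{(n)}$ by summing over the backbone vertices of level $n$:
\[
\int F\,d\pi^{(n)}=E\sum_{|x|=n}P^\omega[x\text{ is visited}]\,F(U_x).
\]
Their masses lie in $[1,1/p]$, because $\CC_x\geq p$. Both $U_x$ and $P^\omega[x\text{ is visited}]$ are independent of the descendants of $x$. The probability of visiting a child $x_i$ is $1-U_{x_i}$ times that of visiting $x$. By \eqref{recursion}, $\pi^{(n+1)}$ is therefore the right side of \eqref{pieq} evaluated at $\pi^{(n)}$. So any weak limit point $\pi$ of the Ces\`aro means of $(\pi^{(n)})$ satisfies \eqref{pieq}.

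Suppose that $x$ is visited, and let $v$ be one of its buds. Then $W(v)=j$ with probability $y(1+y)^{-j-1}$, where $y=\sum_i\CC_{x_i}+U_x/\beta$. Taking expectations in \eqref{lln} and using \eqref{buds}, we obtain
\[
P[W_\infty=j]=c\sum_{k\geq1}(k+1)g_{k+1}\int\frac{y}{(1+y)^{j+1}}\,(\mu^{*k}*\tilde\pi)(dy),\qquad j\geq1 .
\]
For a geometric number of entrances of this law, $\EE$ is non-zero with probability $p/(p+y)$, and is then exponential with mean $1+p/y$. This gives \eqref{Bdef}.
\end{proof}

\section{The escape probability has a regular law}\label{regular}

Fix a Schwartz function $K$ whose Fourier transform is even, vanishes outside $\{1/2<|t|<2\}$ and is positive on that set. Let $K_T(x)=TK(Tx)$. For a finite measure $\rho$ with total variation $\|\rho\|$, and for $s\geq0$, put
\[
\|\rho\|_s=\|\rho\|+\sup_{T>0}T^s\|\rho*K_T\|_{L^1}.
\]
For $s>0$ this is the norm of the Besov space $B^s_{1,\infty}\subset L^1$. We use the following standard facts, see \cite[Chapter 2]{Tri}.
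\begin{itemize}
\item[(a)] $|\hat\rho(t)|\leq C\|\rho\|_s|t|^{-s}$, and $\|\rho*\rho'\|_{s+s'}\leq C\|\rho\|_s\|\rho'\|_{s'}$.
\item[(b)] Taking the image under $x\mapsto x/\lambda$, with $\lambda\geq1$, multiplies $\|\rho\|_s$ by at most $\lambda^s$.
\item[(c)] On measures carried by a fixed compact interval, multiplication by a smooth function and transport by a smooth diffeomorphism are bounded for $\|\cdot\|_s$. The bounds depend only on finitely many derivatives of the function, or of the diffeomorphism and its inverse.
\end{itemize}

The next lemma shows in particular that $\mu$ has a density. The question of absolute continuity for conductances of Galton-Watson trees was raised in \cite{LPP2}. The idea of proving Fourier decay by linearizing a phase on short intervals goes back to Kaufman \cite{Kau}.

\begin{lemma}\label{seed}
We have $\|\mu\|_s<\infty$ for some $s>0$.
\end{lemma}

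\begin{proof}
Call \emph{admissible} any composition $M$ of maps $x\mapsto\phi(\beta(x+d))$ with $d\geq0$. It is a M\"obius map with non-negative coefficients, so $p^2M'(p)\leq M'\leq M'(p)$ on $[p,1]$.

Follow the leftmost ray of the backbone and reveal the subtrees beside it. This writes a variable $\CC$ of law $\mu$ as $M_1\circ\dots\circ M_j(\CC^{(j)})$, where the $M_i$ are i.i.d.\ and $\CC^{(j)}$ is independent with law $\mu$. The same holds if $j$ is a stopping time. For admissible $M$, put $d_j=(M\circ M_1\circ\dots\circ M_j)'(p)$. Then $ck_j^{-2}\leq d_j/d_{j-1}\leq1/\beta$, where $k_j$ is the number of children at step $j$. Given $d\leq d_0$, stop at the first $j$ with $d_j\leq d$. Each interval $(d\beta^i,d\beta^{i+1}]$ is visited at most once, so
\begin{equation}\label{overshoot}
P[d_j<\delta d]\leq\sum_{i\geq0}P[ck_1^{-2}\beta^i<\delta]\leq C\sqrt\delta .
\end{equation}

It follows that, for admissible $M$ and real $\lambda$,
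\begin{equation}\label{onevar}
\bigl|E[e^{i\lambda M(\CC)}]\bigr|\leq1-c\qquad\text{if }|\lambda|M'(p)\geq1 .
\end{equation}
Indeed, take $d=1/|\lambda|$ and a small fixed $\delta$. With probability at least $1/2$, the conditional law of $\lambda M(\CC)$ at the stopping time lives on an interval of length $1$ and has variance at least $c\delta^2$.

Now let $T$ be large, $n=\lfloor\delta\ln T\rfloor$ and $N=\lceil\ln^2T\rceil$. Consider the backbone vertices of level $n$ which are reached using only first and second children. Their number $Y_n$ satisfies $E[1/Y_n]\leq E[1/Y_1]^n$ by convexity, and $E[1/Y_1]<1$. The probability that the product of the offspring numbers along one of their ancestral lines exceeds $T^{0.04}$ is at most $(2E[Z])^nT^{-0.04}$. So if $\delta$ is small, then outside an event of probability $CT^{-c}$ the first $n$ generations provide $N$ vertices $v$ of level $n$ with $\partial\CC/\partial\CC_v\geq T^{-0.1}$, whatever the values at level $n$.

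Reveal everything outside the subtrees of these $N$ vertices. In each of these subtrees apply \eqref{overshoot} with $d=T^{-0.6}$. Outside a further event of probability $CT^{-c}$, we get $\CC_v=M_v(p)+\xi_v$, where $\xi_v=M_v(\CC_v')-M_v(p)$, the $\CC'_v$ are independent with law $\mu$, and $T^{-0.7}\leq M_v'(p)\leq T^{-0.6}$. In particular $|\xi_v|\leq T^{-0.6}$.

The map $\phi$ sends the right half-plane into its intersection with the unit disc. Hence $\CC$ is a holomorphic function of $\xi=(\xi_v)$, bounded by $1$, on $\{\|\xi\|_\infty<p\}$. Thus
\[
\CC=\mathrm{const}+\sum_v\alpha_v\xi_v+Q(\xi),\qquad\alpha_v\geq T^{-0.1},\quad|Q(\xi)|\leq C\|\xi\|_\infty^2 .
\]
Let $T/2\leq|t|\leq2T$. Then $e^{itQ}$ is bounded by a constant on $\{\|\xi\|_\infty\leq T^{-1/2}\}$. On $\{\|\xi\|_\infty\leq T^{-0.6}\}$ it is therefore within $CT^{-3}$ of its Taylor polynomial of degree $30$. This polynomial has at most $(N+1)^{30}$ terms, each bounded by $C$ and involving at most $30$ variables. Applying \eqref{onevar} to the other variables, we bound the conditional expectation of $e^{it\CC}$ by
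\[
C(N+1)^{30}(1-c)^{N-30}+CT^{-3}\leq CT^{-3}.
\]
So $\mu$ is the sum of a measure of mass at most $CT^{-c}$ and a measure on $[0,1]$ whose convolution with $K_T$ is bounded by $CT^{-2}$. As $K$ decays rapidly, $\|\mu*K_T\|_{L^1}\leq CT^{-c}$.
\end{proof}

We also need to control vertices of large degree.

\begin{lemma}\label{degree}
Let $0<s<2$, and let $\rho$ be a finite measure on $[0,1]$ with $\|\mu^{*k_0}*\rho\|_s<\infty$ for some $k_0\geq1$. Let $\Psi(y)=\Psi_0(1/y)$, where $\Psi_0$ is smooth on $[0,\infty)$ with non-vanishing derivative. Let $F_k(y)$ be either $1$ or $ky^{-1}F(1/y)$, with $F$ smooth on $[0,\infty)$. Then
\[
\bigl\|\Psi_*\bigl(F_k\cdot(\mu^{*k}*\rho)\bigr)\bigr\|_s\leq Ck^{3s/2},\qquad k\geq k_0 .
\]
\end{lemma}

\begin{proof}
Since $\mu$ has a density, $\mu^{*2}\geq cf(x)dx$ for a smooth probability density $f$ of finite Fisher information. By Stam's inequality, the Fisher information of $f^{*l}$ is at most $C/l$. This gives $\|(f^{*l})'\|_{L^1}\leq Cl^{-1/2}$, and hence $\|(f^{*2l})''\|_{L^1}\leq C/l$.

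Expand $\mu^{*(k-k_0)}$ binomially. Apart from a part of mass $Ce^{-ck}$, it is a mixture of convolutions with at least $ck$ factors $f$. Hence, for all $T>0$,
\[
\|\mu^{*k}*\rho*K_T\|_{L^1}\leq C\min(1,k^{-1}T^{-2})+Ce^{-ck}T^{-s}\leq C(T\sqrt k)^{-s}.
\]
So the image of $\mu^{*k}*\rho$ under $y\mapsto y/k$, which is carried by $[p,2]$, has norm at most $Ck^{s/2}$. Fact (c) applies uniformly in $k$ to $F_k(kx)$ and to $x\mapsto k(\Psi(kx)-\Psi_0(0))$. The remaining contraction by $k$ costs a factor $k^s$.
\end{proof}

\begin{proposition}\label{pipes}
We have $\|\mu\|_s+\|\tilde\pi\|_s<\infty$ for all $s<\gamma$. There are $s_0>\gamma$ and positive measures $\mu_n,\tilde\pi_n$ of bounded mass such that
\[
\mu=\sum_{n\geq0}a^n\mu_n,\qquad\tilde\pi=\sum_{n\geq0}a^n\tilde\pi_n,\qquad\|\mu_n\|_{s_0}+\|\tilde\pi_n\|_{s_0}\leq C\beta^{ns_0}.
\]
The images of $\mu_n$ under $x\mapsto\beta^n(x-p)$ and of $\tilde\pi_n$ under $u\mapsto\beta^nu$ are carried by a fixed compact subset of $(0,\infty)$. They converge weakly to non-zero measures $\rho_1,\rho_2$ with $\|\rho_i\|_{s_0}<\infty$.
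\end{proposition}

\begin{proof}
Let $\psi_1(x)=\phi(\beta x)$, $\psi_2(u)=\phi(u/\beta)$ and $e(u)=\beta-1+u$. Put $\mu'=\sum_{k\geq2}g_k(\psi_1)_*\mu^{*k}$, and let $\pi'$ be the sum of the terms $k\geq1$ in \eqref{pieq}. Since $(1+u/\beta)^{-1}=e(\psi_2(u))/e(u)$, equations \eqref{recursion} and \eqref{pieq} read
\[
\mu=a(\psi_1)_*\mu+\mu',\qquad \pi/e=a(\psi_2)_*(\pi/e)+\pi'/e .
\]
Iterating gives the two series, with $\mu_n=(\psi_1^n)_*\mu'$ and $\pi_n=e\cdot(\psi_2^n)_*(\pi'/e)$.

In the coordinate $1-p/x$, the map $\psi_1$ is division by $\beta$. The same holds for $\psi_2$ in the coordinate $u/e(u)$. Also $\mu'$ and $\pi'$ are non-zero and supported away from the fixed points $p$ and $0$. This gives the weak convergence, and the bounds $\|\mu_n\|_s\leq C\beta^{ns}\|\mu'\|_s$ and $\|\pi_n\|_s\leq C\beta^{ns}\|\pi'\|_s$. In particular, for $s<\gamma$, we have $\|\mu\|_s\leq C\|\mu'\|_s$ and $\|\pi\|_s\leq C\|\pi'\|_s$.

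If $\|\mu\|_s<\infty$, then (a), Lemma \ref{degree} and $E[Z^2]<\infty$ give $\|\mu'\|_{\min(2s,1)}<\infty$. Starting from Lemma \ref{seed} and iterating, we reach $\|\mu\|_s<\infty$ for all $s<\gamma$. Lemma \ref{degree} then gives the same for $\pi'$, and hence for $\pi$. A last application of the lemma, to $\mu*\mu$ and $\mu*\tilde\pi$, gives $\|\mu'\|_{s_0}+\|\pi'\|_{s_0}<\infty$ for any $s_0\in(\gamma,\min(2\gamma,1))$.
\end{proof}

\section{The backbone does not erase the oscillations}\label{backbone}

\begin{proposition}\label{nonzero}
Assume \eqref{moment}. There are $t_0>0$ and $\lambda>1$ such that, for all large $n$,
\[
E[\EE^{\gamma+it}]\neq0\qquad\text{if }|t|\in[\beta^nt_0,\lambda\beta^nt_0].
\]
\end{proposition}

\begin{proof}
By Proposition \ref{mellin} and complex conjugation, it suffices to study $B(\gamma+it)$ for $t>0$. Each term of \eqref{Bdef} is the Fourier transform of an image measure under $\Psi(y)=\ln(1+p/y)$.

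Choose $s$ with $2\gamma<s<\min(3\gamma,2,2r/3)$. By Proposition \ref{pipes}, $\|\mu^{*2}*\tilde\pi\|_s<\infty$. By Lemma \ref{degree} and \eqref{moment}, the terms $k\geq2$ add up to $O(t^{-s})=o(t^{-2\gamma})$.

The term $k=1$ equals $2g_2\sum_{n_1,n_2\geq0}a^{n_1+n_2}I_{n_1,n_2}(t)$, where
\[
I_{n_1,n_2}(t)=\int\frac{(1+p/y)^{\gamma+it}}{p+y}\,(\mu_{n_1}*\tilde\pi_{n_2})(dy).
\]
Using (a) and (c), with exponent $0$ or $s_0$ for each factor, we get
\[
|I_{n_1,n_2}(t)|\leq C\min(1,\beta^{n_1}/t)^{s_0}\min(1,\beta^{n_2}/t)^{s_0}.
\]
Replace $t$ by $\beta^nt$ with $t\in[1,\beta]$, and write $n_i=n+l_i$. Since $\sum_{l\in\Z}a^l\min(1,\beta^{ls_0})<\infty$, we may let $n\to\infty$ term by term. We have $\Psi(y)=\ln2-(y-p)/(2p)+O((y-p)^2)$. Hence, uniformly in $t\in[1,\beta]$,
\[
a^{-2n}2^{-i\beta^nt}B(\gamma+i\beta^nt)\longrightarrow cP_1(t)P_2(t),\qquad
P_j(t)=\sum_{l\in\Z}a^l\int e^{-it\beta^{-l}v/(2p)}\rho_j(dv).
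\]

On $t\neq0$, the function $P_j$ is continuous and coincides with the Fourier transform of a non-zero tempered measure carried by $[0,\infty)$. Such a transform is the boundary value of a non-zero holomorphic function in a half-plane, so it vanishes on no interval. Thus $P_1P_2$ has no zero on some interval $[t_0,\lambda t_0]\subset[1,\beta]$.
\end{proof}

\section{Large frequencies behave like generic phases}\label{generic}

Let $\G$ be the compact group of characters of the discrete additive group $\Z[\beta,\beta^{-1}]$, with Haar probability measure $\mm$. We write $\theta[v]$ for the value of $\theta\in\G$ at $v$, and $\theta_j=\theta[\beta^j]$. The shift $(\sigma\theta)_j=\theta_{j+1}$ preserves $\mm$. For $\xi\in\R$, let $\theta(\xi)$ be the character $v\mapsto e^{-i\xi v}$, so that $\sigma\theta(\xi)=\theta(\beta\xi)$. If $\xi$ is uniform on an interval whose length tends to infinity, the law of $\theta(\xi)$ tends to $\mm$, by Weyl's criterion.

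For $\Re w\geq0$ put
\[
L_\theta(w)=E_\QQ\bigl[\theta[V]e^{-wV}\bigr]=E_\QQ\Bigl[\prod_{j\ge0}\bigl(\theta_je^{-w\beta^j}\bigr)^{Z_j}\Bigr].
\]
Then $L_{\theta\theta(\xi)}(w)=L_\theta(w+i\xi)$, and the branching property gives
\begin{equation}\label{funct}
L_\theta(w)=\theta_0e^{-w}\,\hh\bigl(L_{\sigma\theta}(\beta w)\bigr).
\end{equation}
Since $E_\QQ[Z_j]=a^j$, we have
\begin{equation}\label{lip}
|L_\theta(w)-L_{\theta'}(w')|\leq\sum_{j\geq0}a^j|\theta_j-\theta'_j|+C|w-w'|^\gamma .
\end{equation}
The second formula for $L_\theta$, and \eqref{lip}, remain valid for arbitrary sequences $(\theta_j)$ in the unit circle.

\begin{lemma}\label{jensen}
Let $G_\theta(w)=\sum_vc_v\theta[v]e^{-wv}$, where $v$ runs over the finite sums of non-negative powers of $\beta$ and $0<\sum|c_v|<\infty$. Then
\[
\sup_{\theta\in\G}\int_0^1\bigl|\ln|G_\theta(it)|\bigr|\,dt<\infty,\qquad\int\bigl|\ln|G_\theta(0)|\bigr|\,d\mm<\infty .
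\]
\end{lemma}

\begin{proof}
The set of such $v$ is locally finite. So for a large fixed $w>0$ the first non-zero term dominates, and $|G_\theta(w)|\geq c$ for all $\theta$. Now $\ln|G_\theta|$ is bounded above, and $\ln|G_\theta(w)|$ is at most the Poisson integral of its boundary values. This proves the first bound. Averaging over $\theta$ gives the second.
\end{proof}

We measure closeness to the critical points of $\hh$ by
\[
\chi(\theta)=\ln\frac a{|\hh'(L_\theta(0))|}\in[0,\infty].
\]
It is integrable by Lemma \ref{jensen}. Fix $\epsilon>0$ with $e^{4\epsilon}<1/a$. If $\beta$ is algebraic, we also require $e^{2\epsilon}<|\beta'|$ for every conjugate $\beta'$ of modulus larger than $1$. As in Pesin theory \cite{Pes}, we work on the compact sets
\[
\Lambda_M=\Bigl\{\theta:\ \chi(\sigma^{-j}\theta)\leq M+\epsilon j\ \text{ and }\sum_{i<j}\chi(\sigma^{-i}\theta)\leq Mj\ \text{ for all }j\geq0\Bigr\},
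\]
where $i$ runs over non-negative integers. By the ergodic theorem, $\mm(\Lambda_M)\to1$ as $M\to\infty$. We need the analogous statement for real frequencies.

\begin{lemma}\label{transfer}
Let $t$ be uniform on a compact interval $I\subset(0,\infty)$, and let $n$ be independent and uniform on $\{1,\dots,n_0\}$. Then
\[
\lim_{M\to\infty}\limsup_{n_0\to\infty}P[\theta(\beta^nt)\notin\Lambda_M]=0 .
\]
\end{lemma}

\begin{proof}
Put $\chi_i=\chi(\theta(\beta^it))$. After dividing $I$ by a power of $\beta$, we may assume that $\chi_i\leq1$ for $i\leq0$. By Lemma \ref{jensen}, $\sup_iE[\chi_i]<\infty$. Apply the discrete Hardy-Littlewood maximal inequality to $\chi_1,\dots,\chi_{n_0}$. It shows that the second condition in $\Lambda_M$ fails with probability at most $C/(M-1)$. The first one fails with probability at most
\begin{equation}\label{badsum}
\frac1{n_0}\sum_{i=1}^{n_0}\sum_{j=0}^{n_0}P[\chi_i>M+\epsilon j].
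\end{equation}

\emph{Suppose that $\beta$ is algebraic.} We claim that
\[
P[\chi_i>x]\leq F(x):=C\,\mm[\chi>x-1]+Ce^{-x}\qquad\text{for }1\leq x\leq ci .
\]
By \eqref{lip} and Fej\'er approximation, there is a non-negative trigonometric polynomial $Q$ in $(\theta_j)_{0\leq j\leq Cx}$, of degree at most $e^{Cx}$, with
\[
\tfrac12\mathbf 1_{\{\chi>x\}}\leq Q\leq\mathbf 1_{\{\chi>x-1\}}+e^{-x}.
\]
The frequencies of $\xi\mapsto Q(\theta(\xi))$ have the form $\sum_{j\leq Cx}k_j\beta^j$, with integers $|k_j|\leq e^{Cx}$. By Liouville's inequality, each is zero or has modulus at least $e^{-C'x}$. Now majorize the density of $\beta^it$ by an integrable function of bounded integral whose Fourier transform is supported in $[-\beta^{-i},\beta^{-i}]$. If $x\leq ci$, only the zero frequency contributes, so $E[Q(\theta(\beta^it))]\leq C\int Q\,d\mm$. This proves the claim.

The function $F$ is decreasing and integrable. For every large $i_0$, the quantity \eqref{badsum} is at most
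\[
Ci_0/n_0+\sum_{j\geq0}F(M+\epsilon j)+2\sum_{i>i_0}F(ci).
\]
Let $n_0$, then $i_0$, then $M$ tend to infinity.

\emph{Suppose that $\beta$ is transcendental.} It suffices to show that $(\chi_i)$ is uniformly integrable. As $\chi_i$ converges in law to $\chi$, it is enough to prove that $\limsup E[\chi_i]\leq\int\chi\,d\mm$.

For $\delta>0$ let $\chi^\delta(\theta)=\ln(a/|\hh'(L_\theta(\delta))|)$. This is at least the Poisson integral of $\xi\mapsto\chi(\theta\theta(\xi))$. With Lemma \ref{jensen} to control the ends of the interval $\beta^iI$, we get
\[
\limsup_iE[\chi_i]\leq\limsup_iE[\chi^\delta(\theta(\beta^it))]=\int\chi^\delta d\mm .
\]
For the equality, note that the functions $\hh'\circ L_\theta$ form a compact family of non-zero holomorphic functions on $\{\Re w>0\}$. So their logarithms are uniformly integrable on the segment $[\delta,\delta+i]$.

It remains to see that $\int\chi^\delta d\mm\to\int\chi\,d\mm$ as $\delta\to0$. Factor out the zeros of $\hh'$ in the closed unit disc. We then need $\int\ln|L_\theta(\delta)-z|\,d\mm$ to be continuous at $\delta=0$, for each fixed $z$. Under $\mm$ the $\theta_j$ are independent and uniform. If $z\neq0$, integration over $\theta_0$ in \eqref{funct} turns this integral into $\int\ln\max(|L_\theta(\delta)|,|z|)\,d\mm$, which is continuous. If $z=0$, we use \eqref{funct} and factor out the zeros of $\hh$. None of them is $0$, so we are back in the first case.
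\end{proof}

\section{Gaps force an analytic continuation}\label{continuation}

In this section and the next, we assume that there are $t_0>0$ and $\lambda>1$ such that
\begin{equation}\label{gaps}
E[S^{\gamma_k}]=0\quad\text{whenever }|k|\tau\in[\beta^nt_0,\lambda\beta^nt_0]\text{ and $n$ is large.}
\end{equation}
For $r>0$, let $\mathcal K_r$ be the set of $\theta$ such that $L_\theta$ extends holomorphically to $\{|w|<r\}$ with modulus at most $2$. It is closed, by Montel's theorem. Our aim is the following.

\begin{proposition}\label{analytic}
For every $M$ there is $r>0$ with $\mm(\Lambda_M\setminus\mathcal K_r)=0$.
\end{proposition}

We linearize \eqref{funct} by a version of Koenigs' construction. Choose $c_1,c_2>0$ with $\hh'(1+c_2)\leq\sqrt a$ and $e^{c_1}\hh(1+c_2)\leq1+c_2$. For $\Re w\geq-c_1$ and $|z|\leq1+c_2$, define $\Theta_j=\Theta_j(\theta,w,z)$ by
\[
\Theta_0=z,\qquad\Theta_j=\theta_{-j}e^{-w\beta^{-j}}\hh(\Theta_{j-1}).
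\]
These points stay in $\{|z|\leq1+c_2\}$. With $z_j=L_{\sigma^{-j}\theta}(0)$, put
\[
\Pi_l(\theta)=\prod_{j=0}^{l-1}\theta_{-j-1}\hh'(z_j),\qquad
\Phi_l(\theta,w,z)=\frac{\Theta_l(\theta,w,z)-\Theta_l(\theta,w,0)}{\Pi_l(\theta)} .
\]

\begin{lemma}\label{koenigs}
There is $K=K(M)$ such that, for $\theta\in\Lambda_M$ and $n,l\geq0$,
\[
|\Pi_n(\theta)|^{-1}\leq e^{Kn},\qquad|\Phi_l(\sigma^{-n}\theta,w,z)|\leq e^{Kn}(2+|w|)^K .
\]
As $l\to\infty$, $\Phi_l(\sigma^{-n}\theta,w,z)$ converges to a limit $\Phi(\sigma^{-n}\theta,w,z)$, uniformly for $\theta\in\Lambda_M$ and bounded $(w,z)$. Moreover $\Phi(\theta,w,0)=0$ and $\partial_z\Phi(\theta,0,L_\theta(0))=1$.
\end{lemma}

\begin{proof}
The bound on $\Pi_n$ follows from the definition of $\Lambda_M$. Write $\hh[\cdot,\cdot]$ for the divided difference of $\hh$. Then
\[
\Phi_l(\theta,w,z)=z\prod_{j=0}^{l-1}e^{-w\beta^{-j-1}}\,\frac{\hh[\Theta_j(\theta,w,z),\Theta_j(\theta,w,0)]}{\hh'(z_j)} .
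\]
The product of the exponentials converges and is bounded. We have
\[
|\Theta_j-z_j|\leq\sqrt a\,|\Theta_{j-1}-z_{j-1}|+C|w|\beta^{-j},
\]
so $|\Theta_j-z_j|\leq C(1+|w|)a^{j/2}$. At the point $\sigma^{-n}\theta$, the $j$-th quotient is therefore $1+O((1+|w|)a^{j/2}e^{M+\epsilon(n+j)})$. This is $1+O(a^{j/8})$ for $j\geq j_0=\lceil C(M+n+\ln(2+|w|))\rceil$. The product of at most $j_0$ initial quotients is bounded by $C^{j_0}e^{M(n+j_0)}$. This proves the bound and the convergence. The last two identities hold for every $\Phi_l$.
\end{proof}

For $\Re w\geq0$, equation \eqref{funct} gives $L_{\sigma^{-l}\theta}(\beta^{-l}w)=\Theta_l(\theta,w,L_\theta(w))$. Writing $\Theta_l(\theta,w,0)$ as a telescoping sum, we obtain
\[
\frac{L_{\sigma^{-l}\theta}(\beta^{-l}w)}{\Pi_l(\theta)}=\Phi_l(\theta,w,L_\theta(w))
+\sum_{n=1}^l\frac{\Phi_{l-n}\bigl(\sigma^{-n}\theta,\beta^{-n}w,q_0\theta_{-n}e^{-w\beta^{-n}}\bigr)}{\Pi_n(\theta)} .
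\]
The $n$-th term of the sum is holomorphic in $\{\Re w>-c_1\beta^n\}$. By Cauchy's estimate, its $N$-th derivative on $\{\Re w\geq-c_1/2\}$ is at most $C\beta^{-Nn}e^{2Kn}(2+|w|)^K$. Take $N$ with $\beta^N>e^{2K}$. For $\theta\in\Lambda_M$ and $\Re w>0$, we can then define
\begin{equation}\label{Xi}
\Xi_\theta(w):=\lim_{l\to\infty}\partial_w^N\,\frac{L_{\sigma^{-l}\theta}(\beta^{-l}w)}{\Pi_l(\theta)}
=\partial_w^N\bigl[\Phi(\theta,w,L_\theta(w))\bigr]+\Psi_\theta(w).
\end{equation}
Here $\Psi_\theta$ is holomorphic in $\{\Re w>-c_1/2\}$ and bounded there by $C(2+|w|)^K$. The function $\Xi_\theta$ satisfies the same bound on $\{\Re w\geq1\}$, and it depends continuously on $\theta\in\Lambda_M$.

\begin{lemma}\label{polynomial}
For $\mm$-almost every $\theta$, the function $\Xi_\theta$ is a polynomial.
\end{lemma}

\begin{proof}
By its growth bound, $\Xi_\theta$ is the Laplace transform of a distribution $D_\theta$ carried by $[0,\infty)$. Increasing $N$ multiplies $D_\theta$ by a power of $-y$, which does not change its support in $(0,\infty)$. We must show that this support is empty. For $\varphi\in C_c^\infty(0,\infty)$, inversion along $\{\Re w=1\}$ shows that $\langle D_\theta,\varphi\rangle$ is continuous on $\Lambda_M$.

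Suppose that $\xi\geq2$ and $\theta(\xi)\in\Lambda_M$. By \eqref{Flimit} and \eqref{Xi},
\[
D_{\theta(\xi)}=c(\xi)(-y)^Ne^{-i\xi y}\nu(dy),\qquad|c(\xi)|=\alpha\exp\sum_{j\geq0}\chi(\theta(\beta^{-j}\xi)).
\]
Since $\chi(\theta(v))=O(|v|^\gamma)$ for small $v$, we have $|c(\xi)|\leq\xi^{C(M)}$.

Fix $U=(y_0,\lambda^{1/6}y_0)$ with $y_0>0$, and $\varphi\in C_c^\infty(U)$. Let $I=[\lambda^{1/3}t_0/y_0,\lambda^{1/2}t_0/y_0]$. If $\xi\in\beta^nI$ and $y\in U$, then $\xi y$ lies between $\lambda^{1/3}\beta^nt_0$ and $\lambda^{2/3}\beta^nt_0$. By \eqref{gaps}, for large $n$, every $k$ with $E[S^{\gamma_k}]\neq0$ then satisfies $|\xi y+k\tau|\geq c(\xi+|k|)$. Insert \eqref{fourier} and integrate by parts repeatedly, using the phase $\xi y+k\tau\ln y$. This shows that $\int\varphi(y)y^Ne^{-i\xi y}\nu(dy)$ decays faster than any power of $\xi$, as $\xi\to\infty$ in $\bigcup_n\beta^nI$.

Hence $D_\theta$ vanishes on $U$ for every $\theta$ in
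\[
\bigcap_{n_1\geq1}\overline{\Lambda_M\cap\{\theta(\xi):\xi\in\beta^nI,\ n\geq n_1\}} .
\]
By Lemma \ref{transfer} and the portmanteau theorem, the Haar measure of this set tends to $1$ as $M\to\infty$. Countably many intervals $U$ cover $(0,\infty)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
Let $\theta\in\Lambda_M$ be such that $\Xi_\theta$ is a polynomial. Its degree and its coefficients are bounded in terms of $M$. Integrate \eqref{Xi} $N$ times, starting from $w=1$. We find that $\Phi(\theta,w,L_\theta(w))$ extends holomorphically to $\{|w|<c_1/2\}$, with a bound depending only on $M$. Now $\Phi$ is uniformly bounded near $(0,L_\theta(0))$, and $\partial_z\Phi=1$ at that point. The implicit function theorem and \eqref{lip} extend $L_\theta$ to a disc whose radius depends only on $M$.
\end{proof}

\section{The continuation requires an integer bias}\label{integers}

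\begin{proposition}\label{rigid}
Assume \eqref{gaps}. Then $\beta$ is an integer, $\hh$ is not a polynomial, and $\hh'$ has a zero in the closed unit disc. Moreover, for small $w>0$, $L(w)$ is a convergent Puiseux series in $w$.
\end{proposition}

We restrict the possible values of $\beta$ in four stages. Fix $d\geq1$ with $q_d>0$.

\subsection{The bias is an algebraic integer}

Suppose that it is not. Then $\mathbb Q(\beta)$ has a non-archimedean absolute value with $|\beta|>1$. So, given $n_1\geq1$, the number $d\beta^n$ lies outside the group generated by $\{\beta^j:j<n_1\}$ when $n$ is large. Choose $\eta\in\G$ which is trivial on that group and has $\eta[d\beta^n]\neq1$. The numbers $1+d(\beta+\dots+\beta^j)$ are atoms of $V$, so $\eta[v]\neq1$ for some atom $v$. By Lemma \ref{jensen},
\begin{equation}\label{differ}
L_{\theta\eta}(0)\neq L_\theta(0)\quad\text{for almost every }\theta .
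\end{equation}

The maps $\Theta_l$ are the same for $\theta$ and $\theta\eta$. So $\Pi_l(\theta\eta)/\Pi_l(\theta)=\partial_z\Phi_l(\theta,0,L_{\theta\eta}(0))$, and this converges. By \eqref{Xi}, for almost every $\theta$ and large $N$, the $N$-th derivative of
\[
\Phi(\theta,w,L_{\theta\eta}(w))-\Phi(\theta,w,L_\theta(w))
\]
is a linear combination of $\Xi_{\theta\eta}$ and $\Xi_\theta$. By Lemma \ref{polynomial}, this difference is a polynomial in $w$. As $w\to+\infty$ it is $O(w^Ke^{-w})$, because $V\geq1$ and $\Phi(\theta,w,0)=0$. Hence it vanishes identically.

Fix $M$ with $\mm(\Lambda_M)>0$. By Lemma \ref{koenigs}, for $\theta\in\Lambda_M$ the map $\Phi(\theta,0,\cdot)$ is injective on a disc around $L_\theta(0)$ whose radius depends only on $M$. By \eqref{lip}, this disc contains $L_{\theta\eta}(0)$ if $n_1$ is large. So $L_{\theta\eta}(0)=L_\theta(0)$ for almost every $\theta\in\Lambda_M$, which contradicts \eqref{differ}.

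\subsection{All conjugates lie outside the unit circle}

Let $D$ be the degree of $\beta$. Let $\mathsf E\simeq\R^D$ be the space of real sequences $s=(s_j)_{j\in\Z}$ satisfying the linear recurrence given by the minimal polynomial of $\beta$. The shift $\sigma$ acts on $\mathsf E$, and its eigenvalues are the conjugates of $\beta$, each simple. Split $\mathsf E=\mathsf E^+\oplus\mathsf E^-$ according to the eigenvalues of modulus $>1$ and $\leq1$.

Each $s\in\mathsf E$ defines $\eta(s)\in\G$ by $\eta(s)_j=e^{-is_j}$. We write $L(s,w)=L_{\eta(s)}(w)$. Since the recurrence is monic with integer coefficients, $L(s,w)$ is periodic under the lattice
\[
\Gamma=\{s:s_0,\dots,s_{D-1}\in2\pi\Z\},
\]
and every $L_\theta$ has the form $L(s,\cdot)$.

\begin{lemma}\label{product}
There are $r>0$, $s^0\in\mathsf E$, a ball $B^+\subset\mathsf E^+$ and a set $B^-\subset\mathsf E^-$ of positive measure such that $\eta(s)\in\mathcal K_r$ for all $s\in s^0+B^-+B^+$. (If $\mathsf E^-=\{0\}$, then $B^-=\{0\}$.)
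\end{lemma}

\begin{proof}
Fix $M$ with $\mm(\Lambda_M)>0$. For $s\in\mathsf E^+$ and $j\leq0$, we have $|s_j|\leq C\|s\|e^{2\epsilon j}$. By \eqref{lip}, as $s\to0$ in $\mathsf E^+$,
\[
|L_{\sigma^{-j}(\theta\eta(s))}(0)-L_{\sigma^{-j}\theta}(0)|\leq\sum_{l\geq0}a^l\min(2,|s_{l-j}|)\leq o(1)e^{-2\epsilon j},
\]
uniformly in $j\geq0$ and $\theta$. On $\Lambda_M$ we have $|\hh'(z_j)|\geq ae^{-M-\epsilon j}$. Hence $\Lambda_M\,\eta(B^+)\subset\Lambda_{M+1}$ for a small ball $B^+$ around $0$.

Take $r$ from Proposition \ref{analytic} for $\Lambda_{M+1}$. By Fubini's theorem there is $\theta$ with the following two properties. First, $\theta\eta(s)\notin\Lambda_{M+1}\setminus\mathcal K_r$ for almost all $s\in\mathsf E$. Second, $\theta\eta(s^-)\in\Lambda_M$ for a set of $s^-\in\mathsf E^-$ of positive measure. For almost every such $s^-$, we get $\theta\eta(s^-+s^+)\in\mathcal K_r$ for almost all $s^+\in B^+$. As $\mathcal K_r$ is closed, this holds for all $s^+\in B^+$. Finally choose $s^0$ with $\eta(s^0)_j=\theta_j$ for $j\geq0$.
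\end{proof}

Let $a_k(s)$ be the $k$-th Taylor coefficient of $L(s,\cdot)$ at $w=r/2$. The disc of centre $r/2$ and radius $r$ lies in $\{|w|<r\}\cup\{\Re w>0\}$, so
\begin{equation}\label{taylor}
|a_k(s)|\leq2r^{-k}\qquad\text{if }\eta(s)\in\mathcal K_r .
\end{equation}

Suppose that $\mathsf E^-\neq\{0\}$. Then $\mathsf E^-+\Gamma$ is dense in $\mathsf E$, because no non-zero integer polynomial of degree less than $D$ vanishes at a conjugate of $\beta$. So $\mathsf E^-+\Gamma$ meets $s^0+B^+$. By Lemma \ref{product}, the bound \eqref{taylor} holds on a subset of $\mathsf E^-$ of positive measure. It therefore holds on a compact set of positive length in some line of $\mathsf E^-$ through $0$.

Sequences in $\mathsf E^-$ are bounded for $j\geq0$, and $|\TT|$ has an exponential moment. So $a_k$ extends holomorphically to a fixed complex strip around this line, with $|a_k|\leq C(2/r)^k$. The two-constants theorem gives $|a_k(0)|\leq C((2-c)/r)^k$. Then $L$ is holomorphic at $0$, which contradicts $E_\QQ[V]=\infty$. Hence $\mathsf E=\mathsf E^+$.

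\subsection{A power of the bias is an integer}

Now \eqref{taylor} holds on an open set $O\subset\mathsf E$. Since $\sigma^{-1}$ is a contraction, there are $s^*\in O$ and $n\geq1$ with $\sigma^ns^*\in\Gamma$. Iterating \eqref{funct} $n$ times gives
\begin{equation}\label{implicit}
L(s^*+s,w)=G\bigl(s,w,L(\sigma^ns,\beta^nw)\bigr),
\end{equation}
where $G(s,w,z)$ is holomorphic near $(0,0,1)$ and $G(0,0,\cdot)$ is not constant.

The function $L(s^*,\cdot)$ is holomorphic at $0$. By the theorems of Weierstrass and Puiseux, $L(w)$ is a convergent Puiseux series for small $w>0$. If $\hh'$ had no zero in the closed unit disc, then $\partial_zG(0,0,1)$ would be non-zero and $L$ would be holomorphic at $0$, which it is not. This proves the last two assertions of Proposition \ref{rigid}.

We need Puiseux expansions for the derivatives in $s$ as well. We have $|\sum s_jZ_j|\leq C\|s\|V^C$, so all $s$-derivatives of $L$ are bounded on $\{\Re w\geq r/4\}$. Thus $\|a_k\|_{C^j}\leq C_j(4/r)^k$ for every $j$. Interpolate between this bound, for large $j$, and \eqref{taylor} on $O$. It follows that each derivative of $a_k$ at $s^*$ is $O((3/(2r))^k)$. So every $s$-derivative of $L$ at $s^*$ is holomorphic near $w=0$.

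Up to a non-vanishing factor, $\partial_zG(0,w,L(\beta^nw))$ is a product of functions $\hh'(L_\theta(\beta^jw))$, so it is not identically zero. Differentiating \eqref{implicit} repeatedly, we conclude that every $s$-derivative of $L$ at $s=0$ is a Puiseux series in $w$, with finitely many negative exponents allowed.

Let $\beta'$ be a conjugate of $\beta$, and write $|\beta'|=\beta^\kappa$ with $\kappa>0$. Put $V'=\sum_j\beta'^jZ_j$. The function $m_k(w)=E_\QQ[|V'|^{2k}e^{-wV}]$ is a linear combination of the derivatives above. So $m_k(w)\sim cw^{e_k}$ as $w\downarrow0$, with $e_k$ rational. We claim that, if $a|\beta'|^{2k}>1$, then
\begin{equation}\label{twosided}
c_k\bigl(a|\beta'|^{2k}\bigr)^l\leq m_k(\beta^{-l})\leq C_kl^{2k}\bigl(a|\beta'|^{2k}\bigr)^l,\qquad l\geq1 .
\end{equation}

For the upper bound, note that on $\{H=j\}$ we have $V\geq\beta^j$ and $|V'|\leq|\beta'|^j|\TT|$. The exponential moment of $|\TT|$ gives $E_\QQ[|\TT|^{2k};H=j]\leq C_k(1+j)^{2k}a^j$. Now sum over $j$.

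For the lower bound, $\QQ[H=l,\,V\leq C\beta^l]\geq ca^l$, since $E[S]<\infty$. Give $d$ childless children to the leftmost deepest vertex of such a tree. This operation is injective and multiplies the probability by $q_dq_0^{d-1}$. It adds $d\beta^{l+1}$ to $V$ and $d\beta'^{\,l+1}$ to $V'$. So at least one of the two trees has $|V'|\geq|\beta'|^l/2$, and \eqref{twosided} follows.

Hence $\gamma-2k\kappa=e_k$ is rational for all large $k$, and so $\kappa=i/j$ is rational. In the splitting field of $\beta$ we then have $(\beta'\overline{\beta'})^j=\beta^{2i}$. All conjugates have the same norm, and its modulus exceeds $1$. Taking norms gives $\kappa=1$. Thus all $D$ conjugates have modulus $\beta$, and $b=\beta^D$ is an integer. The minimal polynomial of $\beta$ is $x^D-b$, and $\mathsf E=\{s:s_{j+D}=bs_j\}$.

\subsection{End of the proof of Proposition \ref{rigid}}

For complex sequences $u$ with $u_{j+D}=bu_j$ and $\Re u_j\geq0$, put $\mathsf L(u)=E_\QQ[\exp(-\sum_{j\geq0}u_jZ_j)]$.

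We now have $|\sum s_jZ_j|\leq C\|s\|V$. So $a_k$ is holomorphic and bounded by $(4/r)^k$ on a fixed complex neighbourhood of $\mathsf E$. By \eqref{taylor} on $O$ and the two-constants theorem, $|a_k|\leq C(3/(2r))^k$ on a complex neighbourhood of $s^*$. There the series $\sum_ka_k(s)(-r/2)^k$ is holomorphic, and it equals $\mathsf L(is)$ whenever all $\Re(is_j)\geq0$. As in \eqref{implicit}, it follows that for small $u$ the value $\mathsf L(u)$ is a root of a monic polynomial with coefficients holomorphic near $u=0$. In particular, $\mathsf L$ has a Puiseux expansion along every segment in its domain which is close enough to $0$.

\emph{The function $\hh$ is not a polynomial.} Suppose that it has degree $K$. Let $F(t)=\mathsf L(tu^*)$, where $u^*_j=b^{\lfloor j/D\rfloor}$. Then $F$ is $2\pi i$-periodic. Near $0$ it is a power series in $t^{1/m}$, for some integer $m$, which converges for $|t|<r_1$, say. It is not holomorphic at $0$, because $E_\QQ[V]=\infty$. So it changes after one turn around $0$.

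The branching property gives $F(t/b^n)=P_n(t,F(t))$. Here $P_n(t,\cdot)$ is a polynomial of degree $K^{nD}$ whose coefficients are entire in $t$, and the leading one has no zeros. Consider the germ of $F$ at $t=1$, inside the disc $\{|t|<r_1b^n/2\}$. It can be continued along all paths in this disc which avoid a discrete set, and it has at most $mK^{nD}$ branches.

On the other hand, for integers $0\leq k<r_1b^n/(4\pi)$, periodicity gives
\[
F_k(t):=F\bigl((t+2\pi ik)/b^n\bigr)=P_n(t+2\pi ik,F(t)).
\]
Each $F_k$ has exactly one branch point in the disc, namely $-2\pi ik$. A loop which winds once around some of these points, and not around the others, changes exactly the corresponding $F_k$. A branch of $F$ determines all the $F_k$. So $F$ has at least $2^{r_1b^n/(4\pi)}$ branches, which is absurd for large $n$.

\emph{The degree $D$ equals $1$.} Suppose that $D\geq2$. Split $\sum_ju_j^*Z_j=V_1+V_2$, where $V_1$ collects the indices $j\equiv1$ modulo $D$. For a small fixed $\delta>0$, the function
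\[
t\mapsto E_\QQ[e^{-tV_1-\delta V_2}],\qquad t\geq0,
\]
has a Puiseux expansion at $0$. It is also $C^\infty$ at $0$, because $V_1\leq\beta^H|\TT|$ and $V_2\geq c\beta^H$. Hence it is holomorphic at $0$. By Landau's theorem on Laplace transforms of positive measures, $E_\QQ[e^{t_1V_1-\delta V_2}]<\infty$ for some $t_1>0$.

Consider the tree formed by a line of descent of length $nD$, in which each vertex has $d$ children, except the last, which has $k$. All vertices off the line are childless. If $q_k>0$, this tree has probability at least $c_ke^{-Cn}$. It has $V_1\geq kb^n$ and $V_2\leq Cb^n$, with $C$ independent of $k$. Since $\hh$ is not a polynomial, we can choose $k$ with $q_k>0$ and $t_1k>C\delta$. Letting $n\to\infty$ contradicts the finiteness of the expectation. So $D=1$ and $\beta=b$. \qed

\section{Limit theorems}\label{limit}

\subsection{Proof of Theorem \ref{example}}

Take $\hh$ from Proposition \ref{goodtrap}. Since $\hh'(1)<1$ and $\hh(x_*-)=\infty$, it has a fixed point $z_*\in(1,x_*)$. Put $q=1/z_*$ and $\ff(z)=q\,\hh(z/q)$. Then $\ff$ has positive coefficients, $\ff(1)=1$, and its radius of convergence is $x_*/z_*>1$. Also $\ff(q)=q<1$. So $\ff$ is a supercritical offspring law with leaves and an exponential moment. Its extinction probability is $q$, and its traps have generating function $\hh$.

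We have $\ff'(q)=\beta^{-1/2}$, so $\beta>\beta_c=\sqrt\beta$ and $\gamma=1/2$. Since $1-L(w)\sim c\sqrt w$, Lemma \ref{tail} gives $E[S^{\gamma_k}]=0$ for all $k\neq0$. The theorem follows from Proposition \ref{criterion}. \qed

\subsection{Proof of Theorem \ref{main}}

If $\QQ[V>x]\sim cx^{-\gamma}$, convergence follows from Lemma \ref{tail} and Proposition \ref{criterion}.

Conversely, suppose that $\Delta_n/n^{1/\gamma}$ converges in law. Propositions \ref{criterion} and \ref{nonzero} give \eqref{gaps}, so Proposition \ref{rigid} applies. As $\hh(z)=\ff(qz)/q$, it yields (i), (iii) and (iv). The Puiseux expansion gives $1-L(w)\sim cw^{\gamma'}$ with $\gamma'$ rational, and \eqref{Flimit} forces $\gamma'=\gamma$. This proves (ii), and Lemma \ref{tail} gives the asymptotics of $\QQ[V>x]$. \qed

\end{document}
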